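\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hypotheses}{Hypotheses}
\newtheorem*{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\title[Local moduli of structures on manifolds]{Local moduli of structures on
manifolds: a short proof of the general existence theorem and application to
the sasakian case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the general existence theorem of Meersseman and
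Nicolau for local moduli spaces of geometric structures. Its assertions are
all read off from one local isomorphism. No differentiability of the group law
is needed, and the remaining conditions on the isotropy groups turn out to be
necessary as well as sufficient. We then use the same map to construct
Kuranishi type spaces for sasakian structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local moduli problem asks for a space containing, up to isomorphism, all
the geometric structures close to a given one, with as few repetitions as
possible. Kuranishi \cite{Ku} solved it for complex structures, and Ebin
\cite{Eb} for riemannian metrics, by cutting a slice across the orbits of the
diffeomorphism group.\smallskip

Meersseman and Nicolau extracted from these constructions a general existence
theorem \cite[Theorem 2.22]{MN} for a topological group acting on a Banach
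manifold. It has three parts. A transversal to the orbit of a point $J_0$ is a
local section of the action. This section is minimal if the isotropy group of
$J_0$ is a submanifold. It is a local moduli space if the isotropy groups of
its points form a smooth family. The last two parts also assume that products
with isotropy elements are differentiable.\smallskip

This note has two purposes:
\begin{itemize}
\item to prove the whole of this theorem by a shorter argument, without the
assumption on products;
\item to show that the argument also applies to sections of a bundle, and in
particular to sasakian structures.
\end{itemize}

The proof in \cite{MN}, the only one we know in this generality, inverts a
different map for each part. For the last two, the map factors a small group
element into an isotropy element and a transversal one. This is why the group
law has to be differentiated.\smallskip

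We do not factor anything. Let $\phi$ be a chart of the group, and let $\pi$ be
a projection onto the kernel of the infinitesimal action at $J_0$. For $J$ in
the transversal, we consider
\[
A(\xi,J)=(\pi\xi,\ J\cdot\phi(\xi)).
\]
This map is locally invertible, and the first part is its restriction to
$\pi\xi=0$. Its injectivity says that a small group element carrying a point of
the transversal to a given structure is determined by its coordinate $\pi\xi$.
If the isotropy group of that structure already realizes every small value of
the coordinate, there is no room for any other element. This one observation
gives the second and third parts together. Read backwards, it gives their
converses. The result is Theorem \ref{main}, and its proof is entirely
contained in section \ref{general}.\smallskip

The setting and the definitions come from \cite{MN}. Adding a projection onto
the kernel in order to make a differential invertible is the classical device
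behind the rank theorem and the Lyapunov--Schmidt reduction; see \cite{DR2} for
its systematic use in infinite dimensions. For complex structures, the
criterion in the third part goes back to Wavrik \cite{Wa}. The slice theorems
of Diez and Rudolph \cite{DR1} concern Lie groups acting properly, and neither
assumption is made here.\smallskip

Sections \ref{bundle} and \ref{sasaki} are applications. The action of
diffeomorphisms on Sobolev sections is not differentiable, a difficulty
stressed in \cite{FLS} and in \cite{CP}, where Kuranishi's theorem is reproved
by the Nash--Moser method. We invert $A$ nonetheless with the ordinary implicit
function theorem, by conjugating the equation of the slice with the unknown
diffeomorphism. This idea is borrowed from Ebin and Marsden \cite{Eb,EM}. We
obtain Theorem \ref{mainsmooth}, a version of \cite[Theorem 3.9]{MN} which
needs no invariant connection on the space of structures. That version is
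limited to the full diffeomorphism group and to an elliptic infinitesimal
action. This suffices for general deformations of sasakian structures, which
are treated in Theorem \ref{mainsasaki}.

\section{Existence of local sections and moduli spaces}
\label{general}

\subsection{General setting}
\label{setting}

Let $\cE$ be a real or complex Banach manifold and $\cI$ a closed subset of it.
In the complex case, smooth means holomorphic. A map defined on a subset is
called smooth if it is the restriction of a smooth map, and an isomorphism is a
bijection which is smooth in both directions. A topological group $G$ acts
continuously on the right on $\cE$, by smooth transformations preserving $\cI$.
In \cite{MN}, the points of $\cE$ are structures on a compact manifold, those
of $\cI$ are the integrable ones, and $G$ has a countable topology. We shall
not use this.\smallskip

Fix $J_0\in\cI$. We are given a homeomorphism $\phi:V\to W$, with $\phi(0)=e$,
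from an open neighborhood of $0$ in a Banach space $T$ onto an open
neighborhood of the identity $e$ of $G$. We assume that
\[
(\xi,J)\longmapsto J\cdot\phi(\xi)
\]
is smooth near $(0,J_0)$. Since $J\cdot\phi(0)=J$, its differential at that
point is $(\xi,\omega)\mapsto P\xi+\omega$ for a bounded operator
$P:T\to T_{J_0}\cE$. So hypothesis (H2) of \cite{MN} always holds. We keep the
names of the other two.

\begin{hypotheses}\hfill
\begin{description}
\item[(H1)] $E=\Ker P$ has a closed complement $E^\perp$ in $T$.
\item[(H3)] $F=\im P$ is closed and has a closed complement $F^\perp$ in
$T_{J_0}\cE$.
\end{description}
\end{hypotheses}

Both are in force throughout this section. Let $\pi:T\to E$ be the projection
along $E^\perp$. Let $\tilde K$ be any submanifold through $J_0$ with tangent
space $F^\perp$ there, for instance a ball of $F^\perp$ in a chart. Put
$K=\tilde K\cap\cI$. All our statements concern germs, so $V$, $W$ and
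$\tilde K$ may be shrunk at will.

\subsection{Construction of a local section}

\begin{definition}
We call $K$ a \emph{local section} if
\[
\Phi(\chi,J)=J\cdot\phi(\chi)
\]
is a local isomorphism at $(0,J_0)$ from $E^\perp\times\tilde K$ to $\cE$.
\end{definition}

Since $\cI$ is invariant, $\Phi$ then restricts to a local isomorphism from
$E^\perp\times K$ to $\cI$. The second component of $\Phi^{-1}$ is a smooth
retraction $\Xi$ of a neighborhood of $J_0$ in $\cI$ onto $K$, which keeps each
point in its orbit.

\begin{proposition}
\label{A}
The map
\begin{equation}
\label{defA}
A:V\times\tilde K\longrightarrow E\times\cE,\qquad
A(\xi,J)=(\pi\xi,\ J\cdot\phi(\xi))
\end{equation}
is a local isomorphism at $(0,J_0)$. In particular, $K$ is a local section.
\end{proposition}

\begin{proof}
Its differential at $(0,J_0)$ is
\begin{equation}
\label{dA}
(u+\chi,\omega)\in(E\oplus E^\perp)\times F^\perp\longmapsto
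(u,\ P\chi+\omega)\in E\times(F\oplus F^\perp).
\end{equation}
This is a bounded bijection between Banach spaces, so the inverse function
theorem applies. Over $\{0\}\times\cE$, the map $A$ is $\Phi$.
\end{proof}

From now on, $V$ and $\tilde K$ are so small that $A$ is an isomorphism of
$V\times\tilde K$ onto an open set.

\subsection{Minimality and isotropy}

Let $S$ be a subset of $K$ containing $J_0$. Consider the following property.
\begin{description}
\item[$(\mathrm M_S)$] After shrinking $W$ and $K$ (and $S$ with it),
\[
J\in S,\quad g\in W,\quad J\cdot g\in K\quad\Longrightarrow\quad J\cdot g=J.
\]
\end{description}

\begin{definition}
The local section $K$ is \emph{minimal}, or a \emph{Kuranishi type space}, if
$(\mathrm M_S)$ holds for $S=\{J_0\}$. It is a \emph{local moduli space} if
$(\mathrm M_S)$ holds for $S=K$.
\end{definition}

One condition on the isotropy groups $G_J$ governs both cases.

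\begin{hypothesis}\hfill
\begin{description}
\item[$(\mathrm I_S)$] There is a smooth map $\psi$ from a neighborhood of
$(0,J_0)$ in $E\times\cE$ to $V$ such that $\psi(0,J_0)=0$, the partial
differential $\partial_u\psi(0,J_0)$ is the inclusion of $E$ in $T$, and
\[
\phi(\psi(u,J))\in G_J\qquad\text{whenever } J\in S.
\]
\end{description}
\end{hypothesis}

\begin{remark}
\label{compare}
The hypotheses of \cite{MN} imply this condition. Their (H4) says that
$G_{J_0}$ is a submanifold near $e$, with a chart $E\cap V\to G_{J_0}$ whose
differential at $0$ is the inclusion (see the proof of
\cite[Proposition 2.11]{MN}). This gives $(\mathrm I_{\{J_0\}})$, with $\psi$
independent of $J$. Their (H4$'$) provides a smooth family of charts of the
groups $G_J$, $J\in K$, centered at $e$, and (H5$'$) includes the same
normalization at $J_0$. This gives $(\mathrm I_K)$. The rest of (H5) and
(H5$'$), namely that the product of an isotropy element with an element of $W$
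is of class $C^1$, will not be used.
\end{remark}

\begin{proposition}
\label{key}
$(\mathrm I_S)\iff(\mathrm M_S)$.
\end{proposition}

\begin{proof}
Assume $(\mathrm I_S)$. The map $(u,J)\mapsto(\pi\psi(u,J),J)$ fixes $(0,J_0)$,
and its differential there is triangular with identities on the diagonal.
Composing $\psi$ with its local inverse, we may suppose that $\pi\psi(u,J)=u$.
Take $J\in S$ near $J_0$ and $g$ near $e$ such that $J'=J\cdot g$ lies in $K$.
Write $g^{-1}=\phi(\xi)$ and $u=\pi\xi$. Then
\[
A(\xi,J')=(u,J)=A(\psi(u,J),J).
\]
Since $A$ is injective, $J'=J$.\smallskip

Conversely, assume $(\mathrm M_S)$ and write $A^{-1}=(\sigma,\rho)$. Let
$(u,J)\in E\times S$ be near $(0,J_0)$. The point
$\rho(u,J)=J\cdot\phi(\sigma(u,J))^{-1}$ lies in $\tilde K\cap\cI=K$, so it
equals $J$. Thus $\phi(\sigma(u,J))\in G_J$. By \eqref{dA},
$\partial_u\sigma(0,J_0)$ is the inclusion, and we can take $\psi=\sigma$.
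\end{proof}

\begin{remark}
When these conditions hold, $\sigma(\,\cdot\,,J)$ parametrizes all of $G_J$
near $e$ for $J\in S$, because $J\cdot\phi(\xi)=J$ implies
$\xi=\sigma(\pi\xi,J)$. So these isotropy groups are indeed submanifolds. The
conditions are not automatic. If $\mathbb R$ acts on itself by translations and
$\phi(\xi)=\xi^3$, then $P=0$ and $K$ is an interval, which is not minimal.
\end{remark}

\subsection{Local moduli sections}

Call \emph{isotrivial} a smooth path $J:[0,\epsilon)\to K$ which starts at
$J_0$ and stays in the orbit of $J_0$.

\begin{definition}
A local section, with its retraction $\Xi$, is a \emph{local moduli section} if
every isotrivial path is constant. The \emph{Fischer--Grauert property} (FG)
holds if every isotrivial path has the form $J_0\cdot c(t)$ for a smooth path
$c$ in $G$ starting at $e$.
\end{definition}

\begin{proposition}
\label{FG}
Suppose that $K$ is minimal. Then $K$ is a local moduli section exactly when
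{\rm (FG)} holds.
\end{proposition}

\begin{proof}
A constant path lifts to $c\equiv e$. Conversely, let $J(t)=J_0\cdot c(t)$ lie
in $K$, with $c$ continuous and $c(0)=e$. The set of $t$ such that $J(t)=J_0$
is closed and contains $0$. If it contains $s$, then
$J(t)=J_0\cdot c(s)^{-1}c(t)$, and $c(s)^{-1}c(t)\in W$ for $t$ near $s$. By
minimality the set is open, so it is the whole interval.
\end{proof}

\begin{remark}
Minimality is also expressed in \cite{MN} by asking that $\Xi(J_0\cdot c(t))$
be constant for continuous paths $c$ issuing from $e$. The proof above yields
this form too. Indeed,
$\Xi(J_0\cdot c(t))=J_0\cdot c(t)\phi(\chi(t))^{-1}$, where $\chi(t)$ is the
first component of $\Phi^{-1}(J_0\cdot c(t))$.
\end{remark}

Propositions \ref{A}, \ref{key} and \ref{FG} together prove the following
statement. By Remark \ref{compare}, it contains \cite[Theorem 2.22]{MN}.

\begin{theorem}
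\label{main}
In the setting of section {\rm\ref{setting}}, assume {\rm (H1)} and {\rm (H3)}.
\begin{enumerate}
\item The map $\Phi$ is a local isomorphism, so $K$ is a local section.
\item $K$ is a Kuranishi type space if and only if $(\mathrm I_{\{J_0\}})$
holds. In that case, it is a local moduli section if and only if {\rm (FG)}
holds.
\item $K$ is a local moduli space if and only if $(\mathrm I_K)$ holds.
\end{enumerate}
\end{theorem}

\section{Structures given by sections of a natural bundle}
\label{bundle}

\subsection{Setting}

Let $X$ be a closed riemannian manifold of dimension $n$. Let $B\to X$ be the
bundle associated with the frame bundle by a smooth action of $GL_n(\mathbb R)$
on some manifold. A diffeomorphism $f$ pushes sections forward by the local
formula
\begin{equation}
\label{push}
(f_*J)(f(x))=Df(x)\cdot J(x),
\end{equation}
and we set $J\cdot f=f^*J=(f^{-1})_*J$.\smallskip

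Fix an integer $l>1+n/2$. For $l\le m\le\infty$, let $\cE^m$ be the space of
sections of $B$ of Sobolev class $W^m$, where $W^\infty=C^\infty$. Let $G^m$
and $T^m$ be the spaces of diffeomorphisms and of vector fields of class
$W^{m+1}$. Put $\phi(\xi)(x)=\exp_x\xi(x)$. We use the following classical
facts.
\begin{enumerate}
\item[(a)] $G^m$ is a topological group with chart $\phi$, and it acts
continuously on $\cE^m$ \cite{Eb,EM}. For $m=\infty$, it is a Fr\'echet Lie
group and the action is smooth \cite{Ha}.
\item[(b)] For $l\le m<\infty$, composition with a smooth fiber-preserving map
is a smooth operation on $W^m$ sections, and the product
$W^m\times W^{m-1}\to W^{m-1}$ is continuous \cite{Pa}.
\item[(c)] A $C^{2,\alpha}$ solution of a linear elliptic system of order two,
whose coefficients and right-hand side are $C^{j,\alpha}$, is $C^{j+2,\alpha}$
\cite{DN}.
\end{enumerate}

Let $J_0$ be a smooth section, and let $B_1$ be the vertical tangent bundle of
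$B$ along $J_0$, endowed with a metric. Choose a smooth fiberwise chart
$\kappa$ from a neighborhood of $J_0(X)$ in $B$ to $B_1$, sending $J_0$ to the
zero section and with vertical differential the identity along $J_0$. The
infinitesimal action is the first order operator $P\xi=\mathcal L_\xi J_0$ from
$TX$ to $B_1$. Denote its formal adjoint by $P^*$.

\begin{hypothesis}\hfill
\begin{description}
\item[(H3diff)] The symbol of $P$ is injective at every nonzero covector.
\end{description}
\end{hypothesis}

We assume this from now on. Then $P^*P$ is elliptic and formally self-adjoint.
Its kernel $E=\Ker P$ is finite-dimensional and consists of smooth fields. Let
$\pi$ be the $L^2$ projection onto $E$, and let $E^\perp=\Ker\pi$. By the Hodge
theorem, $\pi-P^*P$ is an isomorphism from $W^{l+1}$ onto $W^{l-1}$. Let $\cI$
be any $G^l$-invariant subset of $\cE^l$ containing $J_0$, and set
\begin{equation}
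\label{slice}
\tilde K^m=\{J\in\cE^m \text{ near } J_0\mid P^*\kappa(J)=0\},\qquad
K^m=\tilde K^m\cap\cI.
\end{equation}

\begin{remark}
\label{notsmooth}
Theorem \ref{main} cannot be quoted as it stands in class $W^l$. If the action
were differentiable, $\mathcal L_\xi J$ would be of class $W^l$ for every
smooth $\xi$ and every $J$ near $J_0$. This would force $J$ to be of class
$W^{l+1}$. Only Proposition \ref{A} needs to be replaced.
\end{remark}

\subsection{The elliptic case}

For $f=\phi(\xi)$, define the vector field
\[
Q(\xi,J)=f^*\big(P^*\kappa(f_*J)\big).
\]
It makes sense for $(\xi,J)\in T^l\times\cE^l$ close to $(0,J_0)$ in the
$C^1\times C^0$ topology, and it vanishes exactly when $J\cdot f^{-1}$
satisfies the equation in \eqref{slice}.

\begin{lemma}
\label{Q}
In local coordinates,
\begin{equation}
\label{local}
Q=a^{ij}\partial_i\partial_j\xi+b^i\partial_iJ+c,
\end{equation}
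where $a^{ij}$, $b^i$ and $c$ are smooth functions of $(x,\xi,D\xi,J)$. For
$l\le m<\infty$, the map $Q$ is smooth from its domain in $T^m\times\cE^m$ to
$W^{m-1}$. Moreover, $Q(0,J_0)=0$ and $\partial_\xi Q(0,J_0)=-P^*P$.
\end{lemma}

\begin{proof}
Put $w=\kappa(f_*J)$. The values of $f$ and $Df$ at $x$ are smooth functions of
$(x,\xi,D\xi)$. By \eqref{push}, the value of $w\circ f$ is a smooth function
of $(x,\xi,D\xi,J)$. Now $P^*$ has order one, and
\[
Q=(Df)^{-1}\,\big((P^*w)\circ f\big),\qquad
(Dw)\circ f=D(w\circ f)\,(Df)^{-1}.
\]
This gives \eqref{local}, and smoothness follows from (b). Finally, for smooth
$\xi$ we have $\kappa(\phi(t\xi)_*J_0)=-tP\xi+O(t^2)$. The formula for
$\partial_\xi Q$ follows for smooth $\xi$, and then for all $\xi$ by density.
\end{proof}

\begin{proposition}
\label{Abis}
Formula \eqref{defA} defines a local homeomorphism $A$ at $(0,J_0)$ from
$T^l\times\tilde K^l$ to $E\times\cE^l$. It restricts to a local isomorphism
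from $T^\infty\times\tilde K^\infty$ to $E\times\cE^\infty$.
\end{proposition}

\begin{proof}
Put $R(\xi,J)=\pi\xi+(1-\pi)Q(\xi,J)$. The operator
$\partial_\xi R(0,J_0)=\pi-P^*P$ is invertible. By the implicit function
theorem, for $(u,J)\in E\times\cE^l$ near $(0,J_0)$, the equation $R(\xi,J)=u$
has a unique small solution $\xi=\sigma(u,J)$. The map $\sigma$ is smooth, and
$\partial_\xi R$ is invertible at these solutions.\smallskip

The equation says that $\pi\xi=u$ and $Q\in E$. We claim that $Q\in E$ forces
$Q=0$. The field $f_*Q$ is in the image of $P^*$, so $\pi f_*Q=0$. But the
endomorphism $v\mapsto\pi f_*v$ of the finite-dimensional space $E$ is close to
the identity, hence injective. This proves the claim. Therefore
$A(\xi,J')=(u,J)$ has exactly one solution near $(0,J_0)$, namely
\[
\xi=\sigma(u,J),\qquad J'=J\cdot\phi(\xi)^{-1}.
\]
By (a), both $A$ and this inverse are continuous.\smallskip

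Suppose now that $J$ is smooth. We have $\xi\in W^{l+1}\subset C^{2,\alpha}$
for some $\alpha\in(0,1)$, and
$a^{ij}\partial_i\partial_j\xi=-b^i\partial_iJ-c$. This system is elliptic,
since the $a^{ij}$ are uniformly close to the leading coefficients of $-P^*P$.
If $\xi$ is $C^{j+1,\alpha}$ with $j\ge1$, its coefficients and right-hand side
are $C^{j,\alpha}$, so $\xi$ is $C^{j+2,\alpha}$ by (c). Hence $\xi$ and $J'$
are smooth.\smallskip

At such a point, $\partial_\xi R$ is the sum of an elliptic operator with
smooth coefficients and of an operator with values in $E$. It is invertible
from $W^{l+1}$ to $W^{l-1}$, hence, by elliptic regularity, from $W^{m+1}$ to
$W^{m-1}$ for every $m\ge l$. The implicit function theorem in class $m$,
together with uniqueness in class $l$, shows that $\sigma$ is smooth from
$E\times\cE^m$ to $T^m$ near $(u,J)$. As $m$ is arbitrary, $\sigma$ is smooth
from $E\times\cE^\infty$ to $T^\infty$. By (a), $A$ and $A^{-1}$ are then
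smooth as well.
\end{proof}

\subsection{Smooth and Sobolev Kuranishi type spaces}

\begin{theorem}
\label{mainsmooth}
Assume {\rm (H3diff)}.
\begin{enumerate}
\item The map $\Phi$ is a local isomorphism for smooth structures, so
$K^\infty$ is a local section. In class $W^l$, it is a local homeomorphism.
\item Both $K^l$ and $K^\infty$ are minimal. Moreover, $K^\infty$ is a local
moduli section if and only if {\rm (FG)} holds.
\item If $(\mathrm I_{K^l})$ holds in class $W^l$, then $K^l$ and $K^\infty$
are local moduli spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), restrict Proposition \ref{Abis} to $u=0$.\smallskip

The proof of $(\mathrm I_S)\Rightarrow(\mathrm M_S)$ did not use the smoothness
of the action, only the injectivity of $A$. It is therefore valid in class
$W^l$. Property $(\mathrm M_S)$ passes from $K^l$ and $G^l$ to their subsets
$K^\infty$ and $G^\infty$. This proves (3).\smallskip

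For (2), note that the flow of $u\in E$ fixes $J_0$, since
$\mathcal L_uJ_0=0$. For small $u$, write its time one map as $\phi(\psi(u))$.
Then $\psi(u)(x)$ is smooth in $(u,x)$, and $\psi(tu)=tu+O(t^2)$. So
$(\mathrm I_{\{J_0\}})$ holds, and minimality follows as before. The proof of
Proposition \ref{FG} is purely topological and applies unchanged.
\end{proof}

\section{Application to sasakian manifolds}
\label{sasaki}

\subsection{Encoding}

Let $X$ have dimension $2k+1$. A sasakian structure on $X$ comes with a contact
form $\eta$, its Reeb field $r$, and a CR structure $D^{0,1}$ on $D=\Ker\eta$,
and these data determine the metric \cite{BG}. Put
$H=D^{0,1}\oplus\mathbb Cr$. Then
\begin{equation}
\label{H}
H+\bar H=T_{\mathbb C}X,\qquad H\cap\bar H=\mathbb Cr,\qquad
D^{0,1}=H\cap D_{\mathbb C}.
\end{equation}
So the structure is determined by the section $(H,\eta)$ of
\[
B=\mathrm{Gr}_{k+1}(T_{\mathbb C}X)\times_X T^*X.
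\]
This is the encoding of \cite[\S5.4]{MN}. As there, a sasakian structure of
class $W^l$ is a $W^l$ section such that $H+\bar H=T_{\mathbb C}X$, the form
$\eta$ is contact with positive Levi form, $[H,H]\subset H$ and
$d\eta|_H=0$. These sections form a $G^l$-invariant set $\cI$, which is all we
need to know about it.\smallskip

Fix a smooth sasakian structure $J_0=(H_0,\eta_0)$, and take the chart
\[
\kappa\big((\mathrm{Id}-\omega)H_0,\ \eta_0+\alpha\big)=(\omega,\alpha)
\in(H_0^*\otimes D_0^{1,0})\oplus T^*X.
\]
We identify $D_0^{1,0}$ with $T_{\mathbb C}X/H_0$.

\subsection{General deformations}

The next computation is that of \cite[Lemma 5.23]{MN}.

\begin{lemma}
Hypothesis {\rm (H3diff)} holds at $J_0$.
\end{lemma}

\begin{proof}
The first component of $P\xi$ sends a section $w$ of $H_0$ to
$[w,\xi]\bmod H_0$. The second is $\mathcal L_\xi\eta_0$. The symbol at a real
covector $v\ne0$ is therefore
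\[
\xi\longmapsto\big(v|_{H_0}\otimes(\xi\bmod H_0),\ \eta_0(\xi)\,v\big).
\]
By \eqref{H}, $v|_{H_0}\ne0$. A real vector $\xi$ in the kernel thus lies in
$H_0\cap\bar H_0$, so it is a multiple of the Reeb field. Since
$\eta_0(\xi)=0$, it vanishes.
\end{proof}

Theorem \ref{mainsmooth} now gives the spaces of \cite[Theorem 5.24 and
Corollary 5.25]{MN}. In Sobolev class, we assert only that $\Phi$ is a
homeomorphism; see Remark \ref{notsmooth}.

\begin{theorem}
\label{mainsasaki}
The smooth sasakian structures near $J_0$ whose coordinates satisfy
$P^*(\omega,\alpha)=0$ form a Kuranishi type space $K^\infty$. The sasakian
structures of class $W^l$ near $J_0$ satisfying the same equation form a
minimal local section $K^l$, for which $\Phi$ is a local homeomorphism.
\end{theorem}

The map $\Phi$ restricts to any invariant subset, and minimality passes to
subsets. Hence, if $J_0$ is Sasaki--Einstein, the Einstein points of $K^\infty$
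form a Kuranishi type space for smooth Sasaki--Einstein structures.

\end{document}
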